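\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Central cross-sections without convexity]{Central cross-sections without convexity or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadric, cylinder, central symmetry, cross-cut, support function}

\begin{abstract}
A \emph{cross-cut} of an immersed submanifold of $\R^{n+1}$ is a compact component of a transverse hyperplane section. We prove that a complete, connected $C^1$ submanifold of dimension at least two is a cylinder or a quadric, provided that
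\begin{itemize}
\item it has a cross-cut, and
\item each of its cross-cuts is centrally symmetric.
\end{itemize}
The cross-cuts need not be convex, embedded, or in general position, and the codimension is arbitrary. This settles a conjecture of B.~Solomon.

The local theorem behind this result holds for arbitrary compact sets. We also obtain a version for topological submanifolds, and show that a compact set lying in no $2$-plane has only central hyperplane sections exactly when it is a union of concentric homothetic ellipsoids.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A set is \emph{central} if some point reflection carries it to itself. The fixed point of that reflection is the \emph{center}, which is unique when the set is compact and nonempty. Throughout, $n\ge2$, and we write points of $\R^{n+1}=\R^n\times\R$ as $(x,z)$.

\begin{definition}[Cross-cut]
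Let $F:M^m\to\R^{n+1}$ be a $C^1$ immersion of a manifold without boundary, with $2\le m\le n$. A \emph{cross-cut} of $F$ is a compact connected component $\G$ of $F^{-1}(P)$, where $P$ is a hyperplane transverse to $F$ along $\G$. We call $\G$ \emph{central} if the set $F(\G)$ is central.
\end{definition}

Two families of submanifolds have central cross-cuts for evident reasons. One consists of the cylinders over compact central submanifolds of a hyperplane. The other consists of the \emph{tubular quadrics}, by which we mean affine copies of the following hypersurfaces in $\R^m\times\R$:
\[
|x|^2+z^2=1,\qquad |x|^2=z,\qquad |x|^2-z^2=1,\qquad z=\sqrt{1+|x|^2}.
\]
We prove that there are no others. Completeness always refers to the induced length metric.

\textbf{Theorem \ref{thm:main}} (Main Theorem).
\emph{Let $F:M^m\to\R^{n+1}$ be a complete $C^1$ immersion, with $M$ connected and $2\le m\le n$. If $F$ has a cross-cut, and all its cross-cuts are central, then $F(M)$ is either the cylinder over a cross-cut, or a tubular quadric in an affine subspace of dimension $m+1$.}

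The subject begins with Brunn \cite{brunn}, who showed that a convex body with central plane sections is an ellipsoid. Blaschke \cite{bl} and Olovjanischnikoff \cite{ol} refined this, still for convex surfaces. Solomon reached negatively curved surfaces, first for surfaces of revolution \cite{sor} and then in general. Call an embedded plane loop with nowhere vanishing curvature an \emph{oval}.

\begin{prop}[Solomon \cite{cpo}]\label{prop:sol}
If a complete, connected $C^2$ surface in $\R^3$ has an oval cross-cut, and all its oval cross-cuts are central, then it is a cylinder or a quadric.
\end{prop}

Gur \cite{gur} extended this to smooth hypersurfaces in all dimensions, with positively curved ovaloids in place of ovals. In \cite{f8}, Solomon treated surfaces in general position in $\R^3$ that have a figure-8 cross-cut. He conjectured there that the cylinder/quadric alternative holds for every complete hypersurface that has a \emph{clean} cross-cut (one in general position) and whose clean cross-cuts are all central. As far as we know, the figure-8 was the only nonconvex case settled. We prove the conjecture in Corollary \ref{cor:conj}. The same corollary recovers Proposition \ref{prop:sol} and Gur's theorem, because our proof only uses the cross-cuts that lie near a homothetic copy of one given cross-cut.

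As in \cite{cpo}, the real work is local and concerns tubes. Our tubes, however, are arbitrary sets.

\begin{definition}[Admissible tube]\label{def:tube}
Let $I$ be an open interval. A set $\tube\subset\R^n\times I$ is a \emph{tube} if $\tube_J:=\tube\cap(\R^n\times J)$ is compact for each compact $J\subset I$. The tube is \emph{admissible} if each $b\in I$ is interior to a compact interval $J\subset I$ with the following property: every hyperplane sufficiently near $\{z=b\}$ meets $\tube_J$ in a central set that is not contained in a line.
\end{definition}

\textbf{Theorem \ref{thm:collar}} (Collar Theorem).
\emph{Away from one straight line, an admissible tube is either a union of parallel segments, or a union of components of level sets of a single quadratic polynomial on an affine subspace.}

This assumes no smoothness, convexity, connectedness or transversality. Many level sets can occur, as a solid ball shows. Collinear sections must be excluded, since any two disjoint Lipschitz graphs over the $z$-axis form a tube whose nearly horizontal sections are pairs of points. For convex bodies, related local theorems appear in \cite{imn}, where the hypothesis concerns shadow boundaries, and in \cite{jmm}, where the sections are central and their union is assumed symmetric too.

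Our outline is Solomon's \cite{cpo}: tilt the cutting plane, obtain two differential equations for a support function, deduce a Splitting Lemma and an Axis Lemma, and propagate the result. Three new ingredients let us carry it out in this generality.

First, we work with the \emph{convex hulls} of the sections. For a general compact set these can jump as the hyperplane moves. In \S\ref{sec:prelim} we show that central symmetry prevents this, and even makes them vary in a Lipschitz way. The starting point is to pivot a hyperplane about a diameter of its section, a device that goes back to Rogers \cite{rog} and is also used in \cite[\S4]{cpo}.

Second, we treat the slope of the hyperplane as an independent variable. The support function then satisfies a \emph{first-order} equation, for which Lipschitz regularity suffices. Its odd part gives the Splitting Lemma in \S\ref{sec:split}, and its even part gives the Axis Lemma in \S\ref{sec:axis}. We never need the rotationally symmetric case.

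Third, the hulls determine the center of every nearby section. Reflecting through these known centers recovers the part of the tube hidden inside the hulls, and completes the Collar Theorem.

We prove the Main Theorem in \S\ref{sec:main}. In \S\ref{sec:sets} we give two global results with no differentiability at all. Theorem \ref{thm:top} treats topological submanifolds. The other result removes convexity from Brunn's theorem. For compact sets, it answers the question that opens \cite{f8}: what can be said about a set whose hyperplane sections are all central?

\textbf{Theorem \ref{thm:compact}.}
\emph{A compact set contained in no $2$-plane has all its nonempty hyperplane sections central if and only if it is a union of concentric homothetic ellipsoids in its affine hull.}

\section{Support functions and peaks}\label{sec:prelim}

We use the standard facts about locally Lipschitz functions \cite{eg}. In particular, they are differentiable almost everywhere, and two of them have the same gradient at almost every point where they agree.

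\subsection{Recognizing an ellipsoid}
Let $K=-K\subset\R^n$ be a compact convex set whose span $W$ has dimension at least two, and let $k(u)=\max_{x\in K}u\cdot x$ be its support function. Then $k>0$ off $W^\perp$. Wherever $k$ is differentiable, $\nabla k(u)\in K$ and $u\cdot\nabla k(u)=k(u)$.

\begin{obs}\label{obs:span}
If a subspace $V$ contains $\nabla k(u)$ for almost every $u$, then $W\subset V$. In particular, $V$ is not a line.
\end{obs}

\begin{proof}
The Lipschitz function $k$ is constant in the directions of $V^\perp$. It therefore vanishes on $V^\perp$, so $K\subset V$.
\end{proof}

\begin{lem}\label{lem:ell}
Suppose $\mu(u)\nabla k(u)=Au$ for almost every $u$, where $\mu$ is a scalar function and $A$ is linear. Then $\mu=\lambda k$ almost everywhere, for some constant $\lambda$. If $\lambda\ne0$, then $k^2$ is a quadratic form.
\end{lem}

\begin{proof}
Put $s(u)=u\cdot Au$. Taking the inner product with $u$ gives $\mu k=s$, and hence
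\begin{equation}\label{eq:sk}
s(u)\,\nabla k(u)=k(u)\,Au\qquad\text{almost everywhere.}
\end{equation}
If $A=0$, take $\lambda=0$. Otherwise $Au$ is almost everywhere a nonzero multiple of $\nabla k(u)$, so the image of $A$ equals $W$ by Observation \ref{obs:span}. For $w\in W^\perp$ we have $k(u+w)=k(u)$, whence
\[
Aw=\bigl(\mu(u+w)-\mu(u)\bigr)\nabla k(u)
\]
for almost every $u$. The same Observation forces $Aw=0$. Thus $A$ is an automorphism of $W$, and everything in \eqref{eq:sk} depends only on the $W$-component of $u$. We may therefore assume $W=\R^n$.

Since $\nabla k$ is bounded, \eqref{eq:sk} gives $k(u)|Au|\le C|s(u)|$, first almost everywhere and then everywhere. So $s$ has no zero in the connected set $\R^n\setminus\{0\}$. On that set, $\phi=\log k-\frac12\log|s|$ has gradient $A^-u/s(u)$ almost everywhere, where $A^-$ is the skew-symmetric part of $A$. This gradient is continuous, so $\phi$ is $C^1$. Take orthonormal $e_1,e_2$, and integrate around the circle $u(t)=e_1\cos t+e_2\sin t$:
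\[
0=\int_0^{2\pi}\frac{d}{dt}\,\phi(u(t))\,dt=(A^-e_1\cdot e_2)\int_0^{2\pi}\frac{dt}{s(u(t))}.
\]
The last integral is nonzero, so $A^-=0$ and $\phi$ is constant. Hence $s=\lambda k^2$ with $\lambda\neq0$, and $\mu=\lambda k$.
\end{proof}

\subsection{Sections of a compact set}
Fix a compact set $X\subset\{|x|\le R\}\subset\R^{n+1}$. For a \emph{slope} $a\in\R^n$ and an \emph{intercept} $b\in\R$, put
\[
P_{a,b}=\{z=b+a\cdot x\},\qquad X_{a,b}=\{x:(x,\,b+a\cdot x)\in X\}.
\]
The set $X_{a,b}$ is an affine copy of $X\cap P_{a,b}$. The maps $(x,z)\mapsto(x,\pm(z-b-a\cdot x))$ preserve $R$, and let us move any $P_{a,b}$ to $P_{0,0}$ with either side up.

\begin{lem}[Pivot Lemma]\label{lem:pivot}
Suppose $X_{a,b}$ is central or empty for all $(a,b)$ near $(0,0)$, and that $X_{0,0}$ is not collinear and has center $c$. If $p\ne c$, and $(p,0)$ is a limit of points of $X$ with $z>0$, then $(2c-p,0)$ is a limit of points of $X$ with $z<0$.
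\end{lem}

\begin{proof}
Take $c=0$. Some extreme point $y$ of $\conv X_{0,0}$ lies off the line $\R p$, and $\pm y\in X_{0,0}$. Choose $v$ with $v\cdot y=0$ and $v\cdot p=1$. Let $(x_j,z_j)\in X$ tend to $(p,0)$ with $z_j>0$. The numbers $t_j=z_j/(v\cdot x_j)$ are eventually positive and tend to $0$. The hyperplane $P_{t_jv,0}$ contains $(x_j,z_j)$ and both points $(\pm y,0)$.

Let $c_j$ be the center of $X_{t_jv,0}$, and let $c'$ be any limit point of this bounded sequence. Since $X$ is closed, $2c'\pm y\in X_{0,0}$. By symmetry $y\pm2c'\in X_{0,0}$, and since $y$ is extreme, $c'=0$. So $c_j\to0$, and the points
\[
\bigl(2c_j-x_j,\ t_j\,v\cdot(2c_j-x_j)\bigr)\in X
\]
approach $(-p,0)$ from below.
\end{proof}

Call an open set $U\subset\R^n\times\R$ \emph{admissible} for $X$ if $X_{a,b}$ is central and not collinear for each $(a,b)\in U$. Call a point of $X$ an \emph{$a$-peak} if the restriction of $z-a\cdot x$ to $X$ has a strict local maximum or minimum there.

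\begin{lem}\label{lem:peak}
Let $U$ be admissible. For almost every $a$, the following holds: if $(a,b)\in U$, any $a$-peak in $P_{a,b}$ is the center of $X\cap P_{a,b}$.
\end{lem}

\begin{proof}
Consider an $a$-peak in $P_{a,b}$ that is not the center. Say it is a local minimum. It is isolated in $X\cap P_{a,b}$, so its reflection through the center is isolated there too. The peak is not a limit of points of $X$ below $P_{a,b}$, so by the Pivot Lemma its reflection is not a limit of points above. The reflection is thus a second $a$-peak in $P_{a,b}$.

It remains to show that for almost every $a$, no two $a$-peaks give $z-a\cdot x$ the same value. For each closed ball $D$ with rational center and radius that meets $X$, form the Lipschitz functions
\[
a\mapsto\min_{X\cap D}\,(z-a\cdot x),\qquad a\mapsto\max_{X\cap D}\,(z-a\cdot x).
\]
Where one of these is differentiable, its gradient equals $-x$ for every point $(x,z)$ attaining the extremum. For almost every $a$, all these countably many functions are differentiable, and any two that agree at $a$ have the same gradient there. Each $a$-peak attains one of these extrema. So for such $a$, two $a$-peaks with the same value have the same $x$, and therefore coincide.
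\end{proof}

For $(a,b)\in U$ and $u\in\R^n$, define
\[
h(u,a,b)=\max\{u\cdot x:x\in X_{a,b}\}.
\]
We can now show that symmetry creates regularity.

\begin{prop}\label{prop:lip}
If $U$ is admissible, $h$ is locally Lipschitz on $\R^n\times U$.
\end{prop}

\begin{proof}
Let $C\subset U$ be compact. Choose $\delta>0$ so that $(a+a',b+b')\in U$ whenever $(a,b)\in C$ and $|a'|,|b'|\le\delta$, and set $L=(2+4R)/\delta$. We claim that
\begin{equation}\label{eq:lip}
u\cdot x\le h(u,a,b)+L\,|z-b-a\cdot x|
\end{equation}
for all $(a,b)\in C$, $(x,z)\in X$ and unit vectors $u$. Applying this to the points of $X\cap P_{a',b'}$ gives
\[
h(u,a',b')\le h(u,a,b)+L\bigl(|b'-b|+R\,|a'-a|\bigr).
\]
Since $h$ is homogeneous and $R$-Lipschitz in $u$, the Proposition follows.

Suppose \eqref{eq:lip} fails at $(x_0,z_0)\in X$. We may assume $(a,b)=(0,0)$ and $z_0\ge0$. Choose $\alpha>h(u,0,0)$ with $u\cdot x_0-\alpha>Lz_0$, and note that $z_0\le2R/L$. The compact set
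\[
Z=\{(x,z)\in X:\ u\cdot x\ge\alpha,\ z\ge0\}
\]
contains $(x_0,z_0)$ and misses $P_{0,0}$. So $\zeta:=\min_Zz$ is positive.

For $a=u/L$, the function $z-a\cdot x$ is less than $-\alpha/L$ at $(x_0,z_0)$, and greater than $-\alpha/L$ on $Z\cap\{u\cdot x=\alpha\}$. Hence for all $a$ near $u/L$, its minimizers on $Z$ satisfy $u\cdot x>\alpha$. Choose such an $a$ with
\[
|a|\le2/L\qquad\text{and}\qquad 2R\,|a-u/L|<\zeta .
\]
We can also require that Lemma \ref{lem:peak} applies to $a$, and that $\min_Z(z-a\cdot x)$ is differentiable at $a$. The minimizer $(x_1,z_1)$ is then unique. As $Z$ is a neighborhood of it in $X$, it is an $a$-peak. The minimum value $b$ satisfies
\[
-|a|R\le b\le z_0+|a|R,
\]
so $|b|\le4R/L$, and $(a,b)\in U$. By Lemma \ref{lem:peak}, $x_1$ is the center of $X_{a,b}$.

Now let $(x,z)\in X\cap P_{a,b}$ satisfy $u\cdot x\ge u\cdot x_1$. Then
\[
z=z_1+a\cdot(x-x_1)\ge\zeta-2R\,|a-u/L|>0.
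\]
So $(x,z)$ belongs to $Z$ and is a minimizer, which means $x=x_1$. The center of $X_{a,b}$ is thus the unique maximizer of $u\cdot x$ on that set. By symmetry it is also the unique minimizer. Then $X_{a,b}$ is a single point, contrary to admissibility.
\end{proof}

\section{Splitting}\label{sec:split}

Let $U=B\times J$ be admissible for $X$, where $B$ is an open ball and $J$ an open interval. Write $c(a,b)$ for the center of $X_{a,b}$. The decomposition of $h$ into its even and odd parts in $u$ is
\[
h(u,a,b)=k(u,a,b)+c(a,b)\cdot u .
\]
Here $k(\cdot,a,b)$ is the support function of $\conv X_{a,b}-c(a,b)$, an origin-symmetric convex set of dimension at least two. Both $k$ and $c$ are locally Lipschitz by Proposition \ref{prop:lip}.

Call $(a,b)\in U$ \emph{regular} if $c$ is differentiable at $(a,b)$, and $k$ is differentiable at $(u,a,b)$ for almost every $u$. By Fubini's theorem, almost every $(a,b)$ is regular. We write $\nabla$ and $\nabla_a$ for the gradients in $u$ and $a$, and use a subscript $b$ for $\partial/\partial b$.

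\begin{prop}\label{prop:pdes}
At each regular $(a,b)$, and for almost every $u$,
\begin{align}
k_b\,\nabla k&=\nabla_a(c\cdot u)-(c_b\cdot u)\,c,\label{eq:odd}\\
\nabla_ak&=k_b\,c+(c_b\cdot u)\,\nabla k.\label{eq:even}
\end{align}
\end{prop}

\begin{proof}
Suppose $h$ is differentiable at $(u,a,b)$. Choose $(x,z)\in X\cap P_{a,b}$ with $u\cdot x=h(u,a,b)$. This point lies on the hyperplane with slope $a'$ and intercept $z-a'\cdot x$, so
\[
h(u',a',z-a'\cdot x)-u'\cdot x\ge0
\]
for $(u',a')$ near $(u,a)$, with equality at $(u,a)$. The derivatives vanish at this minimum, giving $\nabla h=x$ and $\nabla_ah=h_b\,x$. Thus $\nabla_ah=h_b\nabla h$, that is,
\[
\nabla_ak+\nabla_a(c\cdot u)=(k_b+c_b\cdot u)(\nabla k+c).
\]
The functions $k_b$ and $\nabla_ak$ are even in $u$, while $\nabla k$ is odd. The odd and even parts of this identity are \eqref{eq:odd} and \eqref{eq:even}.
\end{proof}

Normalize $k$ by setting
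\[
\rho(a,b)=\int_{|u|\le1}k(u,a,b)\,du>0,\qquad\kappa=k/\rho .
\]
These functions are locally Lipschitz. By dominated convergence, $\rho$ is differentiable at each regular point, and we may differentiate under the integral there.

\begin{prop}[Splitting Lemma]\label{prop:split}
The function $\kappa$ does not depend on $b$, so that
\[
k(u,a,b)=\rho(a,b)\,\kappa(u,a).
\]
If $\rho_b\ne0$ at a regular point $(a,b)$, then $\kappa(\cdot,a)^2$ is a quadratic form.
\end{prop}

\begin{proof}
The right side of \eqref{eq:odd} is linear in $u$. So at each regular point, Lemma \ref{lem:ell} gives a number $\lambda$ with $k_b=\lambda k$ for almost every $u$. Integrating, we get $\rho_b=\lambda\rho$. Hence $\kappa_b=0$ almost everywhere in $\R^n\times B\times J$, and $\kappa$ is independent of $b$. The last assertion is the case $\lambda\neq0$ of Lemma \ref{lem:ell}.
\end{proof}

\section{Straightening the axis and filling in the tube}\label{sec:axis}

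We keep the notation of \S\ref{sec:split}. Parallel sections have homothetic convex hulls, and we next locate their centers and find their sizes.

\begin{prop}[Axis Lemma]\label{prop:axis}
For each $a\in B$, the map $b\mapsto c(a,b)$ is affine.
\end{prop}

\begin{proof}
Fix an $a$ such that $(a,b)$ is regular for almost every $b$. Substitute $k=\rho\kappa$ into \eqref{eq:even} and divide by $\rho$:
\[
\nabla_a\kappa=\kappa\,v(b)+(c_b\cdot u)\,\nabla\kappa,\qquad\text{where}\quad v(b)=\frac{\rho_b\,c-\nabla_a\rho}{\rho}.
\]
The left side does not depend on $b$. Take two regular intercepts $b,b'$, put $w=c_b(a,b)-c_b(a,b')$, and subtract the two equations:
\[
(w\cdot u)\,\nabla\kappa=\kappa\,\bigl(v(b')-v(b)\bigr)\qquad\text{for almost every }u.
\]
If $w\ne0$, this confines $\nabla\kappa$ to a line, against Observation \ref{obs:span}. So the locally Lipschitz map $c(a,\cdot)$ has almost everywhere the same derivative, and is affine. We have shown this for almost every $a$, and continuity gives it for the rest.
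\end{proof}

\begin{prop}[Cylinder/Quadric]\label{prop:branch}
For each $a\in B$, the function $\rho(a,\cdot)^2$ is a polynomial of degree at most two. If it is not constant, then $\kappa(\cdot,a)^2$ is a quadratic form.
\end{prop}

\begin{proof}
Write $c=c_0(a)+b\,c_1(a)$, with $c_0,c_1$ locally Lipschitz. For almost every $a$, both are differentiable at $a$, and $(a,b)$ is regular for almost every $b$. For such $a$, the inner product of \eqref{eq:odd} with $u$ reads
\[
\rho\rho_b\,\kappa^2=u\cdot\nabla_a\bigl((c_0+b\,c_1)\cdot u\bigr)-(c_1\cdot u)\bigl((c_0+b\,c_1)\cdot u\bigr).
\]
At a regular point both sides are continuous in $u$, so this holds for all $u$. Fix $u$ with $\kappa(u,a)\ne0$. The right side is affine in $b$, so $\rho(a,\cdot)^2$ is a polynomial of degree at most two. If it is not constant, $\rho_b\neq0$ at some regular $(a,b)$, and the Splitting Lemma makes $\kappa(\cdot,a)^2$ quadratic.

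Both conclusions pass to every $a$ by continuity. For the second, note that the set of $a$ for which $\rho(a,\cdot)$ is not constant is open.
\end{proof}

We now pass from the convex hulls to the tube itself. The \emph{axis} will mean the line $x=0$.

\begin{thm}[Collar Theorem]\label{thm:collar}
Let $\tube$ be an admissible tube over $I$. After an affine change of coordinates that preserves $z$, all horizontal sections of $\tube$ are centered on the axis, and one of the following holds.
\begin{itemize}
\item[(i)] The part of $\tube$ off the axis equals $S\times I$, for some set $S=-S\subset\R^n\setminus\{0\}$.
\item[(ii)] We have $\tube\subset\R^d\times I$ for some $2\le d\le n$, and there is a nonconstant polynomial $f$ of degree at most two, positive on $I$, with the following properties. Put $Q(x,z)=|x|^2-f(z)$ on $\R^d\times I$. Then
\[
\{Q=0\}\subset\tube\subset\{Q\le0\},
\]
and the part of $\tube$ off the axis is a union of connected components of level sets of $Q$ in $(\R^d\setminus\{0\})\times I$.
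\end{itemize}
\end{thm}

\begin{proof}
Near each $b\in I$, apply Propositions \ref{prop:split}, \ref{prop:axis} and \ref{prop:branch} with $a=0$ to the compact set $\tube_J$ of Definition \ref{def:tube}. The quantities $c$, $\rho$, $\kappa$ depend only on the section in question, so the local conclusions fit together over $I$. The convex hull of the section at height $z$ is therefore
\[
c(z)+\sqrt{f(z)}\,K,
\]
where $c$ is affine, $f$ is a polynomial of degree at most two that is positive on $I$, and $K=-K$ is a fixed convex set. If $f$ is not constant, $K$ is a solid ellipsoid in a subspace of dimension $d\ge2$. Replace $x$ by $x-c(z)$. Since a compact set contains the extreme points of its convex hull,
\begin{equation}\label{eq:ext}
\bigl(\sqrt{f(z)}\,y,\ z\bigr)\in\tube\quad\text{for all $z\in I$ and all extreme points $y$ of $K$.}
\end{equation}
Below, sections by hyperplanes near $\{z=b\}$ are sections of $\tube_J$.

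\textbf{Cylindrical case.} Suppose $f$ is constant, say $f\equiv1$. By \eqref{eq:ext}, each nearly horizontal section projects to a set with convex hull $K$. Its center therefore lies on the axis.

Let $(x,b)\in\tube$ with $x\ne0$. Reflect this point in the section through it with small slope $a$, to get $(-x,\,b-2a\cdot x)\in\tube$. Reflect again in a horizontal section, to get $(x,\,b-2a\cdot x)\in\tube$. So $\{z\in I:(x,z)\in\tube\}$ is open. It is also closed in $I$, and (i) follows.

\textbf{Quadric case.} Suppose $f$ is not constant. Make $K$ the unit ball of $\R^d$, and work in $\R^d\times\R$. The two inclusions in (ii) now hold, the first by \eqref{eq:ext}. A hyperplane $P$ near $\{z=b\}$ cuts $\{Q\le0\}$ in a solid ellipsoid, which lies in $\R^d\times J$ and has its boundary in $\tube$. The center of $\tube_J\cap P$ is thus the critical point of $Q|_P$. Reflection of $P$ through this point preserves $Q$.

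Call the components in (ii) \emph{leaves}. Each has the form
\[
\Lambda=\{(x,z):|x|^2=f(z)+e,\ z\in I'\},
\]
where $e$ is a constant and $I'$ is a component of $\{z\in I:f(z)+e>0\}$. The set $\tube\cap\Lambda$ is closed in $\Lambda$. We must show that it is either empty or all of $\Lambda$.

Let $(x,b)\in\tube\cap\Lambda$ with $f'(b)\ne0$. Then $\xi=(-x,b)\in\tube$. Given $\eta\in\Lambda$ near $(x,b)$, let $w=\frac12(\xi+\eta)$, and let $P$ be the hyperplane through $w$ perpendicular to the full gradient $\operatorname{grad}Q(w)$. As $\eta\to(x,b)$, we have $w\to(0,b)$ and $\operatorname{grad}Q(w)\to(0,-f'(b))$, so $P$ tends to $\{z=b\}$. Because $Q$ is quadratic,
\[
\operatorname{grad}Q(w)\cdot(\eta-\xi)=Q(\eta)-Q(\xi)=0 .
\]
So $P$ contains $\xi$ and $\eta$, and $w$ is the critical point of $Q|_P$. Reflecting $\xi$ through $w$ shows that $\eta\in\tube$. Thus $\tube\cap\Lambda$ is open in $\Lambda$ wherever $f'\neq0$. This finishes the proof unless $f'$ vanishes in $I'$.

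In that case, translate so that $0\in I'$ and $f(z)=f(0)+\sigma z^2$. Each of the connected sets $\Lambda^\pm=\Lambda\cap\{\pm z>0\}$ is either contained in $\tube$ or disjoint from it. So if $\tube$ meets $\Lambda$, it contains a point $(x,0)\in\Lambda$. Take the hyperplane through this point with slope $a=\eps x$. The horizontal part $y$ of the center of its section satisfies
\[
y=\sigma\,\bigl(a\cdot(y-x)\bigr)\,a,
\]
so $y=O(\eps^2)$. The reflection of $(x,0)$ through that center lies in $\tube\cap\Lambda$, near $(-x,0)$, at height
\[
2a\cdot(y-x)=-2\eps|x|^2+O(\eps^3).
\]
Using both signs of $\eps$, we see that $\tube$ meets both $\Lambda^+$ and $\Lambda^-$. It therefore contains both, and hence all of $\Lambda$.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $\G$ be a cross-cut of a $C^1$ immersion $F:M^m\to\R^{n+1}$, lying in $\{z=0\}$. By transversality, $\G$ has a \emph{collar}: a neighborhood $C^1$-diffeomorphic to $\G\times(-\delta,\delta)$, on which $z\circ F$ is the second coordinate. Shrink $\delta$ slightly. By the implicit function theorem, every hyperplane near $\{z=0\}$ then meets the collar in a single cross-cut, which is a graph over $\G$. These cross-cuts tend to $\G$ in $C^1$ as the hyperplane tends to $\{z=0\}$, and in $C^2$ if $F$ is $C^2$.

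We call $\G$ \emph{stably central} if all sufficiently nearby cross-cuts of this kind, including $\G$, are central. We call a cross-cut $\G'$ a \emph{copy} of $\G$ if there is a diffeomorphism $\theta:\G\to\G'$ such that $F\circ\theta=\lambda F+w$ on $\G$, for some $\lambda>0$ and $w\in\R^{n+1}$.

Write $F=(F_0,0)$ on $\G$. Given a polynomial $f$ with $f(0)=1$, define the model map
\[
G(\g,z)=\bigl(\sqrt{f(z)}\,F_0(\g),\ z\bigr).
\]
A \emph{lift} of $G$ over an interval $J\ni0$ is a continuous map $\psi:\G\times J\to M$ with $F\circ\psi=G$ and $\psi(\g,0)=\g$. Since $F$ is locally injective, two continuous curves in $M$ that have the same composition with $F$ and agree once must agree always. In particular, lifts are unique.

\begin{prop}\label{prop:local}
Suppose $\G$ is stably central, with center at the origin. After a shear $(x,z)\mapsto(x-zv,z)$, there is a polynomial $f$ of degree at most two, with $f(0)=1$, such that $G$ has a lift over some interval $(-\eps,\eps)$. If $f$ is not constant, $F_0(\G)$ is an ellipsoid of dimension $m-1$.
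\end{prop}

\begin{proof}
A compact manifold of positive dimension without boundary cannot be immersed in a line, so no cross-cut is collinear. Hence $\tube=F(\G\times(-\eps,\eps))$ is an admissible tube for small $\eps$. Apply the Collar Theorem. Its change of coordinates is a shear followed by a linear map of $x$, and the latter does not affect our statement. We can arrange $f(0)=1$, taking $f\equiv1$ in case (i). We claim that the vector field
\[
E(x,z)=\Bigl(\frac{f'(z)}{2f(z)}\,x,\ 1\Bigr)
\]
is tangent to $F$ throughout $\G\times(-\eps,\eps)$.

In case (i), $E$ is vertical. If it failed to be tangent somewhere, the horizontal projection of $F$ would be an immersion near that point. The projection of $\tube$ would then have positive $m$-dimensional Hausdorff measure. But this projection lies in $F_0(\G)\cup\{0\}$, which has finite $(m-1)$-dimensional measure.

In case (ii), the section at height $z$ is a connected, rotationally invariant subset of $\R^d$ that contains the sphere $|x|^2=f(z)$. It is the immersed image of a compact $(m-1)$-manifold without boundary. So $m-1<d$, and the section has measure zero in $\R^d$. It therefore equals the sphere, and $m=d$. Thus $\tube$ is the $m$-dimensional quadric $\{Q=0\}$, to which $E$ is tangent.

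So $E$ pulls back to a continuous vector field on the collar. By Peano's theorem, it has an integral curve through each $\g\in\G$. Height increases at unit rate along this curve, so it extends over $(-\eps,\eps)$. The map $F$ sends it to the integral curve $z\mapsto G(\g,z)$ of $E$. Integral curves in the collar are therefore unique, and uniqueness implies continuous dependence on $\g$ \cite[Ch.~V]{har}. Together they form the lift.
\end{proof}

We prove the Main Theorem under a weaker hypothesis than the one announced in \S\ref{sec:intro}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $F:M^m\to\R^{n+1}$ be a complete $C^1$ immersion, with $M$ connected and $2\le m\le n$. Suppose $F$ has a cross-cut $\G$ all of whose copies, including $\G$, are stably central. This holds, for example, if $F$ has a cross-cut and all cross-cuts are central. Then $F(M)$ is either the cylinder over $F(\G)$, or a tubular quadric in an affine subspace of dimension $m+1$.
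\end{thm}

\begin{proof}
Take coordinates and $f$ as in Proposition \ref{prop:local}. Let $I$ be the component of $\{f>0\}$ that contains $0$. Let $J\subset I$ be the largest open interval over which $G$ has a lift $\psi$.

\textbf{Slices of a lift.} Locally, a lift is the composition of $G$ with the inverse of an embedding. So wherever $f>0$ it is $C^1$, up to any endpoints, and its differential is invertible. Since $\partial G/\partial z$ is not horizontal, $F$ is transverse to the horizontal hyperplanes there. For such a height $z$, the map $\psi(\cdot,z)$ immerses the compact connected manifold $\G$ into a level set of $z\circ F$ of the same dimension. Its image is therefore a whole component of that level set. Also, $\psi(\cdot,z)$ is injective: if $\psi(\g,z)=\psi(\g',z)$, then $F_0(\g)=F_0(\g')$, and uniqueness of lifted curves gives $\g=\g'$. Each such slice of a lift is thus a cross-cut, and a copy of $\G$.

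\textbf{The lift extends over $I$.} Let $\beta$ be a finite endpoint of $J$, say the upper one. The function $\sqrt f$ is monotone and bounded just below $\beta$. Hence the length of $G(\g,\cdot)$ over $[z,\beta)$ tends to zero as $z\to\beta$, uniformly in $\g$. By completeness, $\psi$ extends continuously to $\G\times\{\beta\}$.

Suppose $f(\beta)>0$. Then $\G'=\psi(\G\times\{\beta\})$ is a copy of $\G$, so it is stably central. Identify $\G'$ with $\G$ through $\psi(\cdot,\beta)$, and apply Proposition \ref{prop:local} to it. For $z$ near $\beta$, we get a continuous map $\psi_1$ with $\psi_1(\cdot,\beta)=\psi(\cdot,\beta)$ and
\[
F(\psi_1(\g,z))=\bigl((z-\beta)v+\sqrt{f_1(z)}\,F_0(\g),\ z\bigr),
\]
for some vector $v$ and polynomial $f_1$. For $z$ slightly below $\beta$, the slices of $\psi$ and $\psi_1$ both equal the one cross-cut at height $z$ in the collar of $\G'$. Comparing centers and diameters of the images gives $v=0$ and $f_1=f$. Then $\psi_1$ continues the lift beyond $\beta$, contradicting maximality. So $f$ vanishes at each finite endpoint of $J$, which means $J=I$.

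\textbf{The lift exhausts $M$.} At a finite endpoint $\beta$, the connected set $\psi(\G\times\{\beta\})$ lies in the discrete set $F^{-1}(0,\beta)$. It is therefore a single point $p_\beta$. The set $N=\psi(\G\times I)$ is open. If a sequence in $N$ converges in $M$, its heights converge, and $\G$ is compact. So the closure of $N$ adds only the points $p_\beta$, of which there are at most two. Since $m\ge2$, removing these points leaves $M$ connected. Hence $M=\overline N$, and $F(M)=G(\G\times\overline I)$.

If $f$ is constant, this is the cylinder over $F(\G)$. Otherwise, in suitable coordinates,
\[
F(M)=\{(x,z)\in\R^m\times\overline I:|x|^2=f(z)\}.
\]
An endpoint $\beta$ cannot be a double root of $f$. Indeed, $z\circ F$ has an extremum at $p_\beta$, so its differential vanishes there, and an identity $|x|=C|z-\beta|$ on $F(M)$ would then force $dF=0$ at $p_\beta$. The remaining possibilities for $f$ and $I$ give exactly the four tubular quadrics.
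\end{proof}

We recall the terminology of \cite{f8}. A hypersurface immersion is in \emph{general position} if its normals at the distinct preimages of any point are linearly independent. A cross-cut by $P$ is \emph{clean} if the disjoint union of $F$ and $P$ is in general position.

\begin{cor}\label{cor:conj}
Let $F:M^n\to\R^{n+1}$ be a complete $C^2$ immersion, with $M$ connected. Then $F(M)$ is a central cylinder or a tubular quadric under either of these hypotheses:
\begin{itemize}
\item[(a)] $F$ has a clean cross-cut, and all clean cross-cuts are central.
\item[(b)] $F$ embeds some cross-cut as an oval or ovaloid, and all such cross-cuts are central.
\end{itemize}
\end{cor}

Part (a) is Solomon's conjecture. (The normal forms displayed in \cite{f8} leave out the elliptic paraboloid, which must be included, as it is in \cite{cpo}.) Part (b) contains the main theorems of \cite{cpo} and \cite{gur}.

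\begin{proof}
Being embedded with positive curvature is a $C^2$-open condition that passes to copies. So (b) implies the hypothesis of Theorem \ref{thm:main}.

Under (a), $F$ itself is in general position. For each $j\ge1$, the ordered $j$-tuples of distinct points with a common image then form a $C^2$ manifold immersed in $\R^{n+1}$. A hyperplane is in general position with $F$ exactly when it is transverse to all these immersions. The hyperplanes that fail are the images of their $n$-dimensional unit normal bundles, under $C^1$ maps into the $(n+1)$-dimensional space of hyperplanes. They form a null set. Every cross-cut is therefore a limit of clean ones. A Hausdorff limit of compact central sets is central, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Application to sets without smoothness}\label{sec:sets}

In the Main Theorem, differentiability gives meaning to the word ``transverse.'' For a topological submanifold we can ask instead that the sections near one hyperplane stay bounded. One new example appears, namely a nappe of a cone.

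\begin{thm}\label{thm:top}
Let $X\subset\R^{n+1}$ be a closed subset that is a connected topological manifold without boundary, of dimension $m\ge2$. Suppose that all hyperplanes near some given one meet $X$ only inside a fixed ball, and that every nonempty compact hyperplane section of $X$ is central. Then $X$ is a cylinder over a compact central set, a tubular quadric, or an affine copy of the cone $\{z=|x|\}\subset\R^m\times\R$.
\end{thm}

\begin{proof}
Tilting the given hyperplane slightly if necessary, we may assume it is $\{z=0\}$ and that $z$ is not constant on $X$. The hypothesis gives $|x|\le C(1+|z|)$ on $X$. So hyperplanes near $\{z=b\}$ meet $X$ in compact sets, located near height $b$.

Let $I$ be the interior of the interval $z(X)$. For $b\in I$, each hyperplane near $\{z=b\}$ meets $X$ in a compact set $Y$ that disconnects $X$. Poincar\'e--Lefschetz duality \cite[VIII.7]{dold} gives
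\[
H_1(X,X\setminus Y;\mathbf Z/2)\cong\check H^{m-1}(Y;\mathbf Z/2).
\]
The left side is nonzero, while the right side vanishes for compact subsets of a line. So $Y$ is not collinear. The part of $X$ over $I$ is thus an admissible tube, and the Collar Theorem applies to it, with $f\equiv1$ in case (i).

Let $\beta$ be a finite endpoint of $I$, and suppose $f(\beta)>0$. The limits of the curves \eqref{eq:ext} form a non-collinear subset of the section at height $\beta$, so one of them is not its center. The Pivot Lemma then produces points of $X$ on the other side of $\{z=\beta\}$, which is impossible. Hence $I$ is a component of $\{f>0\}$.

In case (i) we get $I=\R$. The part of $X$ off the axis is dense in $X$, so $X=\overline S\times\R$. In case (ii), the part of $X$ over $I$ lies in $\R^{d+1}$, contains the $d$-manifold $\Sigma=\{Q=0\}$, and stays on one side of it. By invariance of domain, $m=d$ and $\Sigma$ is open in $X$. The closure of $\Sigma$ adds at most two points, and these cannot disconnect $X$. So $X=\overline\Sigma$, which is a tubular quadric or a cone.
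\end{proof}

Finally, we consider arbitrary compact sets. Here sections may be collinear or empty, so the Collar Theorem does not apply, and we argue directly. An ellipsoid means a hypersurface, and we allow the center itself as a degenerate one.

\begin{thm}\label{thm:compact}
Let $X\subset\R^{n+1}$ be compact and contained in no $2$-plane. Every nonempty hyperplane section of $X$ is central if and only if $X$ is a union of concentric homothetic ellipsoids in its affine hull.
\end{thm}

Both hypotheses are needed. Every line meets a planar convex set in an interval, and every nonempty plane section of $\mathbf Z^3$ is a coset of a subgroup, hence central.

\begin{proof}
A section of a union of concentric spheres is symmetric about the foot of the perpendicular from their center. This gives one implication. For the other, we may assume that $X$ affinely spans $\R^{n+1}$.

\textbf{$X$ is central.} This step is Rogers's argument \cite{rog}. Let $p,q\in X$ realize the diameter of $X$. They are the unique maximizer and minimizer on $X$ of the inner product with $p-q$. The symmetry of any section containing both must therefore swap them. These sections cover $X$, so after a translation $X=-X$.

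\textbf{In $\R^3$, the hull of $X$ is a solid ellipsoid.} Take an origin-centered solid ellipsoid of least volume that contains $X$, and make it the unit ball $D$. Let $S=X\cap\partial D$. Then $S=-S$ spans $\R^3$. For if $S$ lay in $\{z=0\}$, the smaller ellipsoid $(1-\eps)|x|^2+(1+3\eps)z^2\le1$ would contain $X$ for small $\eps>0$. We will show that $S=\partial D$, using this fact:
\begin{itemize}
\item[($*$)] If the center $o$ of a disc $D\cap P$ lies in $\conv(S\cap P)$, then $X\cap P$, and hence $S\cap P$, is symmetric about $o$.
\end{itemize}
To prove ($*$), write $o$ as a convex combination of points $s_i\in S\cap P$. Let $c$ be the center of $X\cap P$. Each $2c-s_i$ lies in the disc, so $|2(c-o)-(s_i-o)|^2\le|s_i-o|^2$. Averaging gives $4|c-o|^2\le0$.

Suppose $S\ne\partial D$. Then
\[
r=\min_{|\nu|=1}\ \max_{s\in S}\ s\cdot\nu
\]
lies in $(0,1)$, and $\conv S$ contains the origin-centered ball of radius $r$. If $\nu$ attains the minimum, the point $r\nu$ lies both in $\conv S$ and in its supporting plane $\{\xi:\xi\cdot\nu=r\}$. So ($*$) applies to that plane, and $S$ contains two points
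\[
p_\pm=r\nu\pm te,\qquad\text{where } t=\sqrt{1-r^2},\quad |e|=1,\quad e\perp\nu .
\]
We claim that
\begin{equation}\label{eq:slab}
|q\cdot e|\ge t\qquad\text{for all }q\in S.
\end{equation}
Suppose instead that $|q\cdot e|<t$. Replacing $q$ by $-q$ if necessary, assume $q\cdot\nu\le0$. The triangle $p_+p_-q$ has acute angles at $p_\pm$ because $|q\cdot e|<t$, and at $q$ because
\[
(p_+-q)\cdot(p_--q)=2r^2-2r\,q\cdot\nu>0.
\]
It thus contains its circumcenter in its interior. By ($*$), the point $q'$ opposite $q$ on the circumcircle belongs to $S$. The segment from $q$ to $q'$ crosses the side $p_+p_-$ before it reaches $q'$. So $q'\cdot\nu>r$, contrary to the choice of $\nu$. This proves \eqref{eq:slab}.

Now let $\nu'$ be any unit vector perpendicular to $e$. By \eqref{eq:slab}, $s\cdot\nu'\le r$ on $S$, with equality possible only at $r\nu'\pm te$. So $\nu'$ attains the minimum too, and both these points belong to $S$. Hence $S$ contains the two circles $\partial D\cap\{\xi:\xi\cdot e=\pm t\}$.

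The plane $\nu^\perp$ meets these circles transversally, in the vertices of a rectangle centered at $0$. Move this plane slightly, so that the center $o$ of its disc satisfies $0<o\cdot e<t$. The point $o$ stays inside the quadrilateral formed by the four intersection points, so ($*$) applies. Reflecting a vertex with $e$-component $t$ gives a point of $S$ with $e$-component $2\,o\cdot e-t\in(-t,t)$. This contradicts \eqref{eq:slab}. So $S=\partial D$ and $\conv X=D$.

\textbf{Conclusion.} In any dimension, project $X$ orthogonally onto a $3$-dimensional subspace $V$. Plane sections of the image are projections of hyperplane sections of $X$, so they are central. By the previous step, the squared support function of $\conv X$ restricts to a quadratic form on $V$. As $V$ is arbitrary, this function obeys the parallelogram law, so it is a quadratic form on $\R^{n+1}$. We may thus take $\conv X$ to be the unit ball, and then $X$ contains the unit sphere.

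The center of each section is now the foot of the perpendicular from $0$. Let $p\in X$, and let $q\neq -p$ satisfy $|q|=|p|$. The hyperplane through $w=\frac12(p+q)$ perpendicular to $w$ contains $p$, and its section has center $w$. So $q\in X$. Thus $X$ is a union of spheres about the origin.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} W.~Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}, Springer, Berlin, 1923.

\bibitem{brunn} H.~Brunn, \emph{\"Uber Kurven ohne Wendepunkte}, Habilitationsschrift, M\"unchen, 1889.

\bibitem{dold} A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, Berlin, 1972.

\bibitem{eg} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{gur} M.~A.~Gur, \emph{Hypersurfaces with central convex cross-sections}, arXiv:1605.02862.

\bibitem{har} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

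\bibitem{imn} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Local Blaschke--Kakutani ellipsoid characterization and Banach's isometric subspaces problem}, preprint, 2023.

\bibitem{jmm} J.~Jer\'onimo-Castro, L.~Montejano and E.~Morales-Amaya, \emph{Flat grazes of convex bodies and local characterization of quadrics}, arXiv:2503.00212.

\bibitem{ol} S.~P.~Olovjanischnikoff, \emph{\"Uber eine kennzeichnende Eigenschaft des Ellipsoides}, Leningrad State Univ. Annals (Uchenye Zapiski) \textbf{83} (1941), 114--128.

\bibitem{rog} C.~A.~Rogers, \emph{Sections and projections of convex bodies}, Portugal. Math. \textbf{24} (1965), 99--103.

\bibitem{sor} B.~Solomon, \emph{Central cross-sections make surfaces of revolution quadric}, Amer. Math. Monthly \textbf{116} (2009); arXiv:0712.2796.

\bibitem{cpo} B.~Solomon, \emph{Surfaces with central convex cross-sections}, Comment. Math. Helv. \textbf{87} (2012), 243--270; arXiv:0904.3493.

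\bibitem{f8} B.~Solomon, \emph{Central figure-8 cross-cuts make surfaces cylindrical}, Adv. Geom. \textbf{17} (2017), no.~4; arXiv:1509.04967.

\end{thebibliography}

\end{document}
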